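\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\G{\mathcal{G}}
\newcommand\NN{\mathcal{N}}
\newcommand\Gu{\mathcal{G}^{(0)}}
\newcommand\Gxx{\mathcal{G}^x_x}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Cay{\operatorname{Cay}}
\newcommand\tr{\operatorname{tr}}
\newcommand\enorm{\lVert\cdot\rVert_e}
\newcommand\rnorm{\lVert\cdot\rVert_r}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Exactness of grading groups and exotic completions of isotropy group algebras}
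\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced norm of an \'etale groupoid induces a C$^*$-norm on the group algebra of every isotropy group. Christensen and Neshveyev proved that this is the reduced group norm if the groupoid is graded by an exact group and the grading has amenable kernel on the isotropy group. We show that this property characterizes exactness: it fails for every nonexact group, and so does the tensor product formula on which it rests. Exactness cannot be dropped even for injective gradings. On the other hand, for gradings with amenable kernels by arbitrary groups, the two completions have the same traces. Hence the resulting description of KMS states needs no exactness assumption.
\end{abstract}

\maketitle

\section*{Introduction}

The reduced C$^*$-algebra of a locally compact \'etale groupoid $\G$ determines a C$^*$-norm $\enorm$ on the group algebra of each isotropy group $\Gxx$. This norm was introduced by Christensen and Neshveyev~\cite{CN}. They showed that the completion $C^*_e(\Gxx)$ decides which representations of $\Gxx$ induce to representations of $C^*_r(\G)$, and which KMS states on $C^*(\G)$ descend to $C^*_r(\G)$. The norm dominates the reduced norm $\rnorm$, and it can be strictly larger, as the group bundles of Higson--Lafforgue--Skandalis~\cite{HLS} show. The main criterion for equality, \cite[Theorem~4.5]{CN}, concerns groupoids with a grading $\Phi\colon\G\to\Gamma$ by a discrete group: the two norms agree if $\ker(\Phi|_{\Gxx})$ is amenable and $\Phi(\Gxx)$ is exact. Whether exactness is needed was left open. By \cite[Remark~4.9]{CN} it would not be, if the identity
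$$
C^*_e\big((\G\times\Gamma)^x_x\big)=C^*_e(\Gxx)\otimes C^*_r(\Gamma)
$$
held for all discrete groups $\Gamma$.

Our main result, Theorem~\ref{thm:main}, determines the groups for which these statements are true. \emph{A discrete group $\Gamma$ is exact if and only if $\enorm=\rnorm$ for all $\Gamma$-graded groupoids with amenable kernels, and if and only if the above identity holds for all $\G$ and $x$.} For every nonexact $\Gamma$ the counterexample is a semidirect product of $\Gamma$ with a Hausdorff bundle of locally finite groups of nilpotency class at most two. It comes from a sequence of quotient maps $N_1\rtimes\Gamma\to N_2\rtimes\Gamma\to\cdots$ along which the reduced norms do not converge to the reduced norm of the limit group. A variation gives an injectively graded groupoid of germs with an exotic norm, see Corollary~\ref{cor:injective}.

The positive direction is close to recent results on strong convergence, see \cite[Proposition~2.3]{GKM} for crossed products by exact groups, and \cite{Oz2,AFS} for convergent sequences of marked groups. In the negative direction, extensions of lamplighter type have been used before to expose nonexactness. Dong and Dong~\cite{DD} characterize exactness of a countable group $\Gamma$ by local reflexivity of $C^*_r(K\wr\Gamma)$, for $K$ nontrivial, countable and exact. The projection of irrational trace in~\cite{OAI} is built from a quotient of a wreath product over a group containing expanders, see the account in~\cite{AFS}. We do not use these results. An arbitrary nonexact group need not contain expanders~\cite{Os}, and we rely instead on Elek's characterization of property~A~\cite{E}, from which we extract subgraphs of large girth in a Cayley graph. We then place anticommuting involutions on the edges. If all of them anticommute, the twisted adjacency operators of all subgraphs of degree at most $\Delta$ have norm at most $c\Delta$ for a constant $c<1$. If only nearby ones have to anticommute, the twist can be undone on a subgraph of large girth.

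Although the equality of norms needs exactness, the application to KMS states does not. For any grading, Theorem~\ref{thm:traces} describes the tracial states of $C^*_e(\Gxx)$ in terms of the kernel of the grading. When the kernel is amenable, they are exactly the tracial states of $C^*_r(\Gxx)$.

\smallskip

There are four sections. Section~\ref{sec:prelim} recalls what we need from~\cite{CN} and draws from it a formula for $\enorm$ in the exact case, with no assumption on the kernel. Section~\ref{sec:graphs} contains the two results on finite graphs. In Section~\ref{sec:main} we prove the characterization of exactness. Section~\ref{sec:arbitrary} deals with traces and with groups having the rapid decay property. It shows that finite or central kernels would not suffice to detect exactness. The case of abelian kernels remains open.

In the positive results the groupoids are allowed to be non-Hausdorff, and second countability is assumed only in Corollary~\ref{cor:KMS}. All the counterexamples are Hausdorff, and they are second countable when $\Gamma$ is countable.

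\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite[Section~1]{CN}, and we quote that paper with the numbering of its arXiv version. A groupoid means a locally compact \'etale groupoid $\G$ with Hausdorff unit space $\Gu$. The reduced norm on $C_c(\G)$ is $\|f\|_r=\sup_y\|\rho_y(f)\|$, where $\rho_y$ is the representation by left convolution on $\ell^2(\G_y)$, $\G_y=s^{-1}(y)$.

Fix $x\in\Gu$ and let $\eta_x\colon C_c(\G)\to\C\Gxx$ be the restriction map. Choose functions $q_V\in C_c(\Gu)$ with $0\le q_V\le1$ and $q_V(x)=1$, supported in the members $V$ of a neighbourhood base at~$x$. By \cite[Theorem~2.4]{CN}, for $h\in\C\Gxx$ and any $f\in C_c(\G)$ with $\eta_x(f)=h$ we have
\begin{equation}\label{eq:norm}
\|h\|_e=\inf\{\|f'\|_r: f'\in C_c(\G),\ \eta_x(f')=h\}=\lim_V\|q_V*f*q_V\|_r.
\end{equation}
The reader may take this as the definition of the C$^*$-norm $\enorm$. For every discrete group $\Gamma$, the identity map of $\C(\Gxx\times\Gamma)$ extends to a $*$-homomorphism onto the minimal tensor product,
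\begin{equation}\label{eq:tensor}
C^*_e\big((\G\times\Gamma)^x_x\big)\to C^*_e(\Gxx)\otimes C^*_r(\Gamma).
\end{equation}
It is an isomorphism when $\Gamma$ is exact \cite[Lemmas~4.7, 4.8 and Remark~4.9]{CN}.

A $\Gamma$-grading on $\G$ is a continuous homomorphism $\Phi\colon\G\to\Gamma$. It is \emph{injective} if it is injective on all isotropy groups. Whenever $\Phi$ and $x$ are given, we write
$$
G:=\Gxx,\qquad N:=\ker(\Phi|_G),\qquad Q:=\Phi(G).
$$
Define $\delta\colon C_c(\G)\to C_c(\G\times\Gamma)$ by letting $\delta(f)(g,\gamma)$ be $f(g)$ if $\gamma=\Phi(g)$, and $0$ otherwise. This map is isometric for the reduced norms \cite[Lemma~4.6]{CN}.

We write $\lambda$ for regular and quasi-regular representations and $\prec$ for weak containment. Recall that induction preserves weak containment, and that $\pi\otimes\lambda_{G/N}\cong\Ind^G_N(\pi|_N)$ for every unitary representation $\pi$ of $G$.

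\begin{lemma}\label{lem:subgroupoid}
Let $\Lambda\subset\Gamma$ be a subgroup. Then the groupoids $\G$ and $\mathcal H:=\Phi^{-1}(\Lambda)$ define the same norm $\enorm$ on $\C\mathcal H^x_x$.
\end{lemma}

\bp
The set $\G_y$ is partitioned by the preimages of the cosets $\Lambda\gamma$, and the piece containing $g$ is $\mathcal H_{r(g)}g$. Hence the restriction of $\rho_y$ to $C_c(\mathcal H)$ is a direct sum of regular representations of $\mathcal H$, including the one at $y$. So $C_c(\mathcal H)\subset C_c(\G)$ is isometric for the reduced norms. Now apply~\eqref{eq:norm} with $f\in C_c(\mathcal H)$.
\ep

In particular, $C^*_e(N)$ can be computed in the groupoid $\ker\Phi$, and it is a subalgebra of $C^*_e(G)$. The next proposition is what the proof of \cite[Theorem~4.5]{CN} gives when $N$ is not assumed to be amenable.

\begin{prop}\label{prop:induced}
Let $\pi$ be a faithful representation of $C^*_e(G)$. Then
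$$
\big\|\Ind^G_N(\pi|_N)(h)\big\|\le\|h\|_e\quad\text{for all}\quad h\in\C G.
$$
Equality holds if \eqref{eq:tensor} is an isomorphism, and also if $Q$ is exact. In either case $\enorm=\rnorm$ on $\C G$ if and only if $\enorm=\rnorm$ on $\C N$.
\end{prop}

\bp
Since $\delta$ is isometric and commutes with multiplication by $q_V$, formula~\eqref{eq:norm} shows that $\|h\|_e$ is the norm of $\sum_gh(g)(g,\Phi(g))$ in $C^*_e((\G\times\Gamma)^x_x)$. The image of this element under~\eqref{eq:tensor} has norm $\|(\pi\otimes(\lambda_\Gamma\circ\Phi))(h)\|$. The representation $\pi\otimes(\lambda_\Gamma\circ\Phi)$ is a multiple of $\pi\otimes\lambda_{G/N}\cong\Ind^G_N(\pi|_N)$. This gives the inequality, with equality if~\eqref{eq:tensor} is injective. If $Q$ is exact, Lemma~\ref{lem:subgroupoid} lets us replace $\Gamma$ by $Q$ and $\G$ by $\Phi^{-1}(Q)$, and then~\eqref{eq:tensor} is injective.

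If $\enorm=\rnorm$ on $\C N$, then $\pi|_N\prec\lambda_N$, hence $\Ind^G_N(\pi|_N)\prec\lambda_G$. In the case of equality this gives $\enorm=\rnorm$ on $\C G$. The converse follows by restriction.
\ep

\section{Large girth and anticommuting coefficients}\label{sec:graphs}

All graphs are simple and undirected. For a finite symmetric set $S\subset\Gamma\setminus\{1\}$, not necessarily generating, $\Cay(\Gamma,S)$ is the graph with vertex set $\Gamma$ and edges $\{y,ys\}$, $s\in S$. The group $\Gamma$ acts on it by left translations.

We use the following facts. A group is exact if all its finitely generated subgroups are, and a finitely generated group is exact if and only if its Cayley graph has property~A, see \cite{Oz1} and \cite[Chapter~5]{BO}. By \cite[Theorem~1]{E}, an infinite graph of bounded degree has property~A if it is uniformly locally amenable. This means that for every $\eps>0$ there is $K$ such that every nonempty finite subgraph $Z$ has a nonempty set $U$ of at most $K$ vertices, of which at most $\eps|U|$ have a neighbour in $Z$ outside $U$.

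Graphs of large girth and degree at least three are a known obstruction to property~A~\cite{W}. Our first result shows that they occur in every nonexact group. The method, random sparsification of a power of a graph, is due to Kun; see~\cite{BFK}, where it is applied to expanders.

\begin{prop}\label{prop:girth}
Let $\Gamma$ be a nonexact group and $\Delta\in\N$. Then there is a finite symmetric set $S\subset\Gamma\setminus\{1\}$ with the following property. For every $m\in\N$, the graph $\Cay(\Gamma,S)$ has a nonempty finite subgraph $(V,F)$ with all degrees at most $\Delta$, with no cycles of length at most $m$, and with
$$
2|F|\ge(\Delta-3\sqrt\Delta)\,|V|.
$$
\end{prop}

\bp
Choose a finite symmetric set $S_0\subset\Gamma\setminus\{1\}$ generating a nonexact subgroup, and put $D:=|S_0|$. By Elek's theorem there is $\eps\in(0,1)$ such that, for every $K$, the graph $\Cay(\Gamma,S_0)$ has a nonempty finite subgraph $Z$ in which every set $U$ of at most $K$ vertices is joined to its complement by at least $\eps|U|$ edges. Put $\rho:=1-\eps^2/(4D^2)$ and fix $k\ge1$ with $\Delta\rho^k\le1/2$. Let $S$ consist of the nontrivial products of at most $k$ elements of $S_0$.

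Given $m$, take $Z$ as above for $K=(D+1)^{km}$. Let $V$ be its vertex set and $\mathcal L$ its graph Laplacian, and put $M:=1-\mathcal L/(2D)$. Then $M$ is a symmetric stochastic matrix, and it is positive semidefinite. Let $\phi$ be a real function on $V$ supported on at most $K$ points. Integrating the expansion inequality over the level sets of $\phi^2$ and using the Cauchy--Schwarz inequality, we get
$$
\eps\|\phi\|^2\le\sum_{\{y,z\}\ \text{edge of}\ Z}|\phi(y)^2-\phi(z)^2|\le(\mathcal L\phi,\phi)^{1/2}(2D)^{1/2}\|\phi\|.
$$
Therefore $(M\phi,\phi)\le\rho\|\phi\|^2$. The ball of radius $km$ in $Z$ around a vertex $y$ has at most $K$ points, so the compression of $M$ to this ball has norm at most $\rho$. Hence
\begin{equation}\label{eq:return}
M^j(y,z)\le\rho^j\quad\text{for all}\quad y,z\in V,\ \ 1\le j\le km.
\end{equation}

Form a random graph on $V$ by joining distinct points $y,z$, independently, with probability $\Delta M^k(y,z)\le1/2$. It is a subgraph of $\Cay(\Gamma,S)$. The degree of $y$ has mean $\Delta-\Delta M^k(y,y)\in[\Delta-1/2,\Delta]$ and variance at most $\Delta$. Hence the expectation of $\max\{\deg y-\Delta,0\}$ is at most $\sqrt\Delta$. For $3\le j\le m$, the expected number of cycles of length $j$ is at most $\sum_y\Delta^jM^{kj}(y,y)\le2^{-j}|V|$, by~\eqref{eq:return}.

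Delete an edge from every cycle of length at most $m$. Then, going through the vertices one by one, delete as many edges as are needed to bring each degree down to $\Delta$. The expected number of remaining edges is at least
$$
\Big(\frac{\Delta-1/2}{2}-\frac14-\sqrt\Delta\Big)|V|\ge\frac{\Delta-3\sqrt\Delta}{2}\,|V|,
$$
so some outcome has all the required properties.
\ep

The adjacency operator of such a subgraph has norm close to $\Delta$. Our second result shows that anticommuting coefficients lower the norm by a definite factor, whatever the size and shape of the graph.

\begin{prop}\label{prop:gap}
There are constants $c<1$ and $\Delta_0$ with the following property. Let $(V,F)$ be a finite graph with all degrees at most $\Delta$, where $\Delta\ge\Delta_0$. Let $(u_a)_{a\in F}$ be pairwise anticommuting self-adjoint unitaries on a Hilbert space $H$. Then, for all vectors $\xi_y\in H$ $(y\in V)$,
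$$
2\sum_{a=\{y,z\}\in F}|(u_a\xi_y,\xi_z)|\le c\Delta\sum_{y\in V}\|\xi_y\|^2.
$$
\end{prop}

The proof takes three lemmas. We first pass from the operators $u_a$ to random signs on the edges, by the device known in quantum information theory as Bell sampling, cf.~\cite{M}. The self-adjoint unitaries $w_a:=u_a\otimes\bar u_a$ on $H\otimes\bar H$ commute. For $\sigma\in\{\pm1\}^F$ let $P_\sigma:=\prod_a(1+\sigma(a)w_a)/2$ be their joint spectral projection. Every unit vector $\xi\in H$ defines a probability measure on $\{\pm1\}^F$ by
$$
\nu_\xi(\sigma):=\|P_\sigma(\xi\otimes\bar\xi)\|^2.
$$

\begin{lemma}\label{lem:uncertainty}
For all $F'\subset F$ and $\tau\in\{\pm1\}^{F'}$, we have $\nu_\xi\{\sigma:\sigma|_{F'}=\tau\}\le\sqrt2\cdot2^{-|F'|/2}$.
\end{lemma}

\bp
After dropping one edge if necessary, it suffices to prove the bound $2^{-k}$ when $|F'|=2k$. Order $F'$ and let $u_W$, for $W\subset F'$, be the ordered product of the $u_a$ with $a\in W$. These products span a copy of the matrix algebra of size $2^k$, and they form an orthonormal basis with respect to its normalized trace $\tr$. On this algebra $(\cdot\,\xi,\xi)=\tr(\varrho\,\cdot)$ with $\varrho\ge0$ and $\tr\varrho=1$. In particular, $\|\varrho\|\le2^k$. Expanding $\prod_{a\in F'}(1+\tau(a)w_a)/2$, we see that the probability in question is at most
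$$
4^{-k}\sum_{W\subset F'}|(u_W\xi,\xi)|^2=4^{-k}\tr(\varrho^2)\le2^{-k},
$$
as claimed.
\ep

Put $\theta:=40/42$ and $\kappa:=41/42$. Say that $\sigma$ is \emph{balanced} on a subgraph $(U,F')$ if there is $\omega\colon U\to\{\pm1\}$ such that $\sigma(\{y,z\})=\omega(y)\omega(z)$ for all $\{y,z\}\in F'$. Let $B(\sigma)\subset V$ be the union of the vertex sets of all connected subgraphs $(U,F')$ on which $\sigma$ is balanced and which satisfy $|F'|>\theta\Delta|U|/2$. We estimate this set by counting connected subgraphs, as in the work of Bilu and Linial~\cite{BL}.

\begin{lemma}\label{lem:counting}
There is an absolute constant $\Delta_0$ such that, if $\Delta\ge\Delta_0$, then
$$
\nu_\xi\{\sigma:y\in B(\sigma)\}\le\kappa-\theta
$$
for every $y\in V$ and every unit vector $\xi\in H$.
\end{lemma}

\bp
A connected set $U\ni y$ of $m$ vertices is traced out by a walk of length $2(m-1)$ from $y$ around a spanning tree. So there are at most $\Delta^{2m}$ such sets. Fix one of them. It spans at most $n:=\Delta m/2$ edges. Note that $(8\sqrt2)^\theta=2^{10/3}>10$. Hence, if $|F'|>\theta n$, then
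$$
2^{-|F'|/2}=8^{|F'|}(8\sqrt2)^{-|F'|}\le8^{|F'|}10^{-n}.
$$
The sum of $8^{|F'|}$ over all sets $F'$ of edges spanned by $U$ is at most $9^n$. There are $2^m$ choices of $\omega$, and each prescribes $\sigma|_{F'}$. By Lemma~\ref{lem:uncertainty} we get
$$
\nu_\xi\{\sigma:y\in B(\sigma)\}\le\sqrt2\sum_{m\ge1}\Big(2\Delta^2(9/10)^{\Delta/2}\Big)^m.
$$
The right hand side tends to $0$ as $\Delta\to\infty$.
\ep

The last lemma is a Cheeger-type inequality for signed graphs. It is proved by the usual thresholding argument, cf.~\cite{T}.

\begin{lemma}\label{lem:cheeger}
For every $\sigma\in\{\pm1\}^F$ and every real function $\phi$ on $V$,
$$
\frac2\Delta\sum_{a=\{y,z\}\in F}\sigma(a)\phi(y)\phi(z)\le\kappa\|\phi\|^2+\frac{1-\kappa^2}{2\kappa}\Big(\theta\|\phi\|^2+\sum_{y\in B(\sigma)}\phi(y)^2\Big).
$$
\end{lemma}

\bp
Let $F_+$ be the set of edges $a=\{y,z\}$ with $\sigma(a)\phi(y)\phi(z)>0$. For $0\le p\le q$ we have
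$$
2pq\le\kappa q^2+\kappa^{-1}p^2=\kappa(p^2+q^2)+(\kappa^{-1}-\kappa)p^2.
$$
Discarding the edges outside $F_+$, we obtain
$$
2\sum_{a=\{y,z\}\in F}\sigma(a)\phi(y)\phi(z)\le\kappa\Delta\|\phi\|^2+(\kappa^{-1}-\kappa)\sum_{\{y,z\}\in F_+}\min\{\phi(y)^2,\phi(z)^2\}.
$$
The last sum equals $\int_0^\infty|F_t|\,dt$, where $V_t:=\{y:\phi(y)^2>t\}$ and $F_t$ consists of the edges of $F_+$ with both ends in $V_t$. The signs of $\phi$ show that $\sigma$ is balanced on $(V_t,F_t)$. So a connected component $(U,F')$ of this graph either satisfies $|F'|\le\theta\Delta|U|/2$, or has $U\subset B(\sigma)$. In both cases $|F'|\le\Delta|U|/2$. Therefore
$$
|F_t|\le\frac\Delta2\big(\theta|V_t|+|V_t\cap B(\sigma)|\big),
$$
and it remains to integrate over $t$.
\ep

\bp[Proof of Proposition~\ref{prop:gap}]
Take $\Delta_0$ from Lemma~\ref{lem:counting}. Deleting vertices and rescaling, we may assume that all $\xi_y$ are nonzero and $\sum_y\|\xi_y\|^2=1$. Put $\psi_y:=\|\xi_y\|^{-1}\xi_y\otimes\bar\xi_y$. Then
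$$
\|\psi_y\|=\|\xi_y\|,\qquad(w_a\psi_y,\psi_z)=\frac{|(u_a\xi_y,\xi_z)|^2}{\|\xi_y\|\,\|\xi_z\|}.
$$
Below, the sums over $a$ run over the edges $a=\{y,z\}\in F$. Since $2\sum_a\|\xi_y\|\,\|\xi_z\|\le\Delta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big(2\sum_a|(u_a\xi_y,\xi_z)|\Big)^2\le\Delta\cdot2\sum_a(w_a\psi_y,\psi_z).
\end{equation}

View $H\otimes\bar H$ as a real Hilbert space, and choose an orthonormal basis $(\zeta_i)_i$ such that each $\zeta_i$ lies in the range of some $P_{\sigma_i}$. Put $\phi_i(y):=\operatorname{Re}(\psi_y,\zeta_i)$. Then $\sum_i\|\phi_i\|^2=1$ and
$$
(w_a\psi_y,\psi_z)=\sum_i\sigma_i(a)\phi_i(y)\phi_i(z).
$$
By Lemma~\ref{lem:counting},
$$
\sum_i\sum_{y\in B(\sigma_i)}\phi_i(y)^2=\sum_y\|\xi_y\|^2\,\nu_{\xi_y/\|\xi_y\|}\{\sigma:y\in B(\sigma)\}\le\kappa-\theta.
$$
Applying Lemma~\ref{lem:cheeger} to each pair $(\sigma_i,\phi_i)$ and summing over $i$, we get
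$$
\frac2\Delta\sum_a(w_a\psi_y,\psi_z)\le\kappa+\frac{1-\kappa^2}{2}=1-\frac{(1-\kappa)^2}{2}.
$$
By~\eqref{eq:CS}, we can take $c:=(1-(1-\kappa)^2/2)^{1/2}$.
\ep

\section{A characterization of exact groups}\label{sec:main}

We begin with the class of groupoids in which the counterexamples will be found. It is modelled on the group bundles of~\cite{HLS}.

\begin{example}\label{ex:bundle}
Assume $\Gamma$ acts by automorphisms on amenable groups $N_1,N_2,\dots$, and we are given surjective equivariant homomorphisms $N_1\to N_2\to\cdots$. Put $N_\infty:=\varinjlim N_n$ and $L_n:=N_n\rtimes\Gamma$ for $n\in\bar\N:=\N\cup\{\infty\}$. For $h$ in $L_1$ or in $\C L_1$, denote by $h_n$ its image in $L_n$ or $\C L_n$. The maps between the groups $L_n$ have amenable kernels, so
$$
\|h_1\|_r\ge\|h_2\|_r\ge\dots\ge\|h_\infty\|_r\quad\text{for}\quad h\in\C L_1.
$$

Let $\NN:=\bigsqcup_{n\in\bar\N}N_n\times\{n\}$, a bundle of groups over the compact space $\bar\N$. Give it the topology with basis $\{(k_n,n):n\in O\}$, where $k\in N_1$ and $O\subset\bar\N$ is open. For every $k$ the set $\{n\in\bar\N:k_n=1\}$ is clopen, so $\NN$ is a Hausdorff \'etale groupoid. The group $\Gamma$ acts on it fibrewise. The semidirect product $\G:=\Gamma\ltimes\NN$ is the bundle of the groups $L_n$, and it is $\Gamma$-graded, with kernel $\NN$.

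For $h\in\C L_1$, the function $f(g,n):=h_n(g)$ lies in $C_c(\G)$ and restricts to $h_\infty$ at the point $\infty$. If $q_m$ is the characteristic function of $\{n\in\bar\N:n\ge m\}$, then $\|q_m*f*q_m\|_r=\sup_{m\le n\le\infty}\|h_n\|_r=\|h_m\|_r$. So by~\eqref{eq:norm} the norm $\enorm$ on $\C\G^\infty_\infty=\C L_\infty$ is given by
\begin{equation}\label{eq:limit}
\|h_\infty\|_e=\lim_{n\to\infty}\|h_n\|_r.
\end{equation}
Thus $C^*_e(L_\infty)=\varinjlim C^*_r(L_n)$.\hfill$\diamondsuit$
\end{example}

\begin{thm}\label{thm:main}
For a discrete group $\Gamma$, the following conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ is exact;
\item $C^*_e((\G\times\Gamma)^x_x)=C^*_e(\Gxx)\otimes C^*_r(\Gamma)$, that is, \eqref{eq:tensor} is an isomorphism, for every groupoid $\G$ and every $x\in\Gu$;
\item for every grading $\Phi\colon\G\to\Gamma$ and every $x\in\Gu$, if $\enorm=\rnorm$ on the group algebra of $\ker(\Phi|_{\Gxx})$, then $\enorm=\rnorm$ on $\C\Gxx$;
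\item for every grading $\Phi\colon\G\to\Gamma$ and every $x\in\Gu$ such that $\ker(\Phi|_{\Gxx})$ is amenable, we have $\enorm=\rnorm$ on $\C\Gxx$;
\item for every action of $\Gamma$ on a Hausdorff \'etale bundle $\NN$ of locally finite groups of nilpotency class at most two over $\bar\N$, we have $\enorm=\rnorm$ on the group algebras of all isotropy groups of $\Gamma\ltimes\NN$;
\item in the setting of Example~\ref{ex:bundle}, if $N_1$ is locally finite of nilpotency class at most two, then $\lim_n\|h_n\|_r=\|h_\infty\|_r$ for all $h\in\C L_1$.
\end{enumerate}
\end{thm}

That (1) implies (2) and (4) is the result of~\cite{CN}. The main work is to show that (6) implies~(1). So assume that $\Gamma$ is not exact. With $c$ and $\Delta_0$ as in Proposition~\ref{prop:gap}, fix an integer $\Delta\ge\Delta_0$ such that
\begin{equation}\label{eq:Delta}
c\Delta<\Delta-3\sqrt\Delta.
\end{equation}
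Take $S$ from Proposition~\ref{prop:girth}, and let $E$ be the edge set of $\Cay(\Gamma,S)$. For $a,b\in E$, let $d(a,b)\in[0,\infty]$ be the least graph distance between an end of $a$ and an end of $b$.

For $n\in\N$, define $N_n$ to be the group with generators $J$, $t_a$, $u_a$ ($a\in E$) and the following relations:
\begin{enumerate}
\item[-] $J^2=t_a^2=u_a^2=1$;
\item[-] $J$, $t_a$ and the commutators $[u_a,u_b]$ are central;
\item[-] $[u_a,u_b]=J$ whenever $a\ne b$ and $d(a,b)\le n$.
\end{enumerate}
This group is nilpotent of class at most two and generated by elements of finite order, hence it is locally finite. The group $\Gamma$ acts on it by fixing $J$ and translating the edges. We are therefore in the setting of Example~\ref{ex:bundle}. In the limit $N_\infty$ we have $[u_a,u_b]=J$ for all distinct edges $a,b$ in the same connected component of $\Cay(\Gamma,S)$.

The generators $t_a$ serve to select a subgraph of degree at most $\Delta$. For $y\in\Gamma$, let $d_y\in\C N_1$ be the spectral projection of $\sum_{a\ni y}(1+t_a)/2$ corresponding to the interval $[0,\Delta]$. It is a polynomial in the elements $t_a$ with $a\ni y$. For $a=\{y,z\}\in E$, define a central projection in $\C N_1$ by
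$$
p_a:=\frac{1-J}{2}\cdot\frac{1+t_a}{2}\cdot d_yd_z.
$$
Then $\gamma p_a\gamma^{-1}=p_{\gamma a}$ in $\C L_1$, and we obtain a self-adjoint element
$$
h:=\sum_{s\in S}p_{\{1,s\}}\,u_{\{1,s\}}\,s\in\C L_1.
$$

Let $n\in\bar\N$, and let $\pi$ be a unitary representation of $N_n$ on $H$. The induced representation $\tilde\pi$ of $L_n$ acts on $\ell^2(\Gamma,H)$ by
$$
(\tilde\pi(k)\xi)(y)=\pi(yky^{-1})\xi(y),\qquad(\tilde\pi(\gamma)\xi)(y)=\xi(y\gamma)\qquad(k\in N_n,\ \gamma\in\Gamma).
$$
Consequently,
\begin{equation}\label{eq:form}
(\tilde\pi(h_n)\xi,\xi)=2\sum_{a=\{y,z\}\in E}\operatorname{Re}\big(\pi(p_au_a)\xi(y),\xi(z)\big).
\end{equation}
If $\pi=\lambda_{N_n}$, then $\tilde\pi\cong\lambda_{L_n}$. Since $N_n$ is amenable, $\tilde\pi\prec\lambda_{L_n}$ for every $\pi$.

\begin{lemma}\label{lem:upper}
We have $\|h_\infty\|_r\le c\Delta$.
\end{lemma}

\bp
Let $\pi=\lambda_{N_\infty}$. As $h_\infty$ is self-adjoint, it suffices to bound the absolute value of~\eqref{eq:form} by $c\Delta\|\xi\|^2$ for $\xi$ supported on a finite set $V\subset\Gamma$. Decompose $H$ into the joint eigenspaces of the finitely many central involutions $\pi(J)$ and $\pi(t_a)$, $a\cap V\ne\emptyset$. These spaces are invariant under $\pi$, so we may assume that $\xi$ takes values in one of them.

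On this space each $\pi(p_a)$ with $a\subset V$ is $0$ or $1$. Let $F$ be the set of edges $a\subset V$ for which it is $1$. If $F$ is empty, there is nothing to prove. Otherwise $J$ acts as $-1$, so the operators $\pi(u_a)$ anticommute pairwise within each connected component of $(V,F)$. Because of the factors $d_y$, all degrees in $(V,F)$ are at most $\Delta$. The bound follows by applying Proposition~\ref{prop:gap} to each component.
\ep

\begin{lemma}\label{lem:lower}
For every $n\in\N$, we have $\|h_n\|_r\ge\Delta-3\sqrt\Delta$.
\end{lemma}

\bp
The sets $E(a):=\{b\in E:d(a,b)\le n\}$ have at most $m:=2(|S|+1)^{n+1}$ elements. Let $(V,F)$ be a subgraph of $\Cay(\Gamma,S)$ given by Proposition~\ref{prop:girth} for this $m$. We construct a representation of $N_n$ by a local version of the Jordan--Wigner transformation.

Form an auxiliary graph with edge set $E$, by taking the disjoint union of $(V,F)$ and one isolated edge, with two new vertices, for each $a\in E\setminus F$. Let $\tilde V$ be its vertex set, and let $\partial a\subset\tilde V$ be the set of the two ends of $a\in E$. This graph has no cycles of length at most $m$, so the edges of $E(a)$ form a finite forest in it.

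Fix a linear order on $E$. For each $a$, colour the vertices of the forest $E(a)$ black and white so that the colour changes along an edge $b$ exactly when $b<a$. Both ends of $a$ get the same colour, and we may take it to be white. Let $T_a$ be the set of black vertices. Thus
\begin{equation}\label{eq:T}
T_a\cap\partial a=\emptyset,\quad\text{and for $b\in E(a)$ the number $|T_a\cap\partial b|$ is odd if and only if $b<a$.}
\end{equation}

Let $H$ be the Hilbert space with an orthonormal basis $(\delta_A)$ indexed by the finite subsets $A\subset\tilde V$. Define unitaries
$$
v_a\delta_A:=(-1)^{|A\cap T_a|}\,\delta_{A\triangle\partial a}.
$$
Then $v_a^2=1$ by the first part of~\eqref{eq:T}, and
$$
v_av_b=(-1)^{|T_a\cap\partial b|+|T_b\cap\partial a|}\,v_bv_a\quad\text{for all}\quad a,b\in E.
$$
So all commutators are scalars. If $a\ne b$ and $d(a,b)\le n$, then the exponent is odd by the second part of~\eqref{eq:T}. Hence we get a representation $\pi$ of $N_n$ by setting
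$$
\pi(J):=-1,\qquad\pi(u_a):=v_a,\qquad\pi(t_a):=\begin{cases}1,&a\in F,\\-1,&a\notin F.\end{cases}
$$

All degrees in $(V,F)$ are at most $\Delta$, so $\pi(d_y)=1$ for every $y$. Thus $\pi(p_a)$ is $1$ for $a\in F$ and $0$ otherwise. Put $\xi(y):=\delta_{\{y\}}$ for $y\in V$, and $\xi(y):=0$ for $y\notin V$. For $a=\{y,z\}\in F$ we have $v_a\xi(y)=\xi(z)$, because $y\notin T_a$. By~\eqref{eq:form},
$$
(\tilde\pi(h_n)\xi,\xi)=2|F|\ge(\Delta-3\sqrt\Delta)|V|=(\Delta-3\sqrt\Delta)\|\xi\|^2.
$$
Since $\tilde\pi\prec\lambda_{L_n}$, the lemma follows.
\ep

\bp[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) was recalled in Section~\ref{sec:prelim}, and (2)$\Rightarrow$(3) is part of Proposition~\ref{prop:induced}. The group algebra of an amenable group has only one C$^*$-norm dominating the reduced one, so (3)$\Rightarrow$(4). Condition (5) is a special case of (4), and (5)$\Rightarrow$(6) by~\eqref{eq:limit}. Finally, if $\Gamma$ is not exact, then Lemmas~\ref{lem:upper} and~\ref{lem:lower} together with~\eqref{eq:Delta} give
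$$
\|h_\infty\|_r\le c\Delta<\Delta-3\sqrt\Delta\le\lim_n\|h_n\|_r,
$$
so (6) fails.
\ep

Finitely generated nonexact groups exist by the work of Gromov~\cite{Gr} and Osajda~\cite{Os}. By enlarging the grading group we can make the grading injective. As in \cite[Example~2.11]{CN}, we replace the group bundle by a groupoid of germs.

\begin{cor}\label{cor:injective}
Every countable nonexact group $\Gamma$ is the quotient of a countable group $L$ by a locally finite normal subgroup such that the following holds. There is an injectively $L$-graded second countable Hausdorff groupoid of germs $\G$ with exactly one nontrivial isotropy group $\Gxx\cong L$, and the norm $\enorm$ on $\C\Gxx$ is neither reduced nor maximal. If $\Gamma$ is finitely generated, then so is $L$.
\end{cor}

\bp
Let $L_n$ be the groups constructed above, and put $L:=L_\infty$. They are countable. Since $E$ has finitely many $\Gamma$-orbits, they are finitely generated if $\Gamma$ is.

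For $n\in\N$, choose a free action of $L_n$ on a nonempty compact metrizable space $\Omega_n$. For instance, take the right shift on the product, over $g\in L_n\setminus\{1\}$, of the spaces of colourings $\omega\colon L_n\to\{0,1,2\}$ with $\omega(gy)\ne\omega(y)$ for all $y$. The group $L_1$ acts on the one-point compactification $X$ of $\bigsqcup_n\Omega_n$. Let $\G$ be the groupoid of germs of this action.

The germ of $g\in L_1$ at a point of $\Omega_n$ is trivial exactly when $g_n=1$, and its germ at $\infty$ is trivial exactly when $g_\infty=1$. So the set of points where $g$ has trivial germ is clopen, and $\G$ is Hausdorff. The only nontrivial isotropy group is $\G^\infty_\infty=L$, and $[g,y]\mapsto g_\infty$ is an injective grading. Given $h\in\C L_1$, let $f$ be the linear combination, with coefficients $h(g)$, of the characteristic functions of the bisections $\{[g,y]:y\in X\}$. Then $\rho_y(f)\cong\lambda(h_n)$ for $y\in\Omega_n$, and $\rho_\infty(f)\cong\lambda(h_\infty)$. Hence~\eqref{eq:limit} holds for $\G$, and $\enorm$ is not the reduced norm.

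By~\eqref{eq:limit}, the restriction of $\enorm$ to $\C\Gamma\subset\C L$ is the reduced norm. Since $\Gamma$ is not amenable, $\enorm$ is not the maximal norm either.
\ep

\section{Gradings by arbitrary groups}\label{sec:arbitrary}

In this section $\Phi\colon\G\to\Gamma$ is a grading by an arbitrary discrete group, $x\in\Gu$, and $G$, $N$, $Q$ are as in Section~\ref{sec:prelim}. The element $h$ of the previous section depends on cancellations between its coefficients. The following form of Herz's majorization principle shows that this is unavoidable. For $h\in\C G$, put $h^\Phi:=\sum_g|h(g)|\Phi(g)\in\C Q$.

\begin{lemma}\label{lem:herz}
For every $h\in\C G$, we have $\|h\|_e\le\|h^\Phi\|_r$. In particular, if $N$ is amenable and $h$ has nonnegative coefficients, then $\|h\|_e=\|h\|_r$.
\end{lemma}

\bp
For $g$ in the support of $h$, choose a bisection $U_g\ni g$ on which $\Phi$ is constant, and a function $f_g\in C_c(U_g)$ with $0\le f_g\le1$ and $f_g(g)=1$. Then $f:=\sum_gh(g)f_g$ satisfies $\eta_x(f)=h$.

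Fix $y\in\Gu$ and write $\ell^2(\G_y)=\bigoplus_{\gamma\in\Gamma}H_\gamma$, where $H_\gamma:=\ell^2(\G_y\cap\Phi^{-1}(\gamma))$. The operator $\rho_y(f_g)$ is a contraction that maps $H_\gamma$ into $H_{\Phi(g)\gamma}$. So for $\xi=(\xi_\gamma)_\gamma$ and $\zeta=(\zeta_\gamma)_\gamma$ we get
$$
|(\rho_y(f)\xi,\zeta)|\le\sum_{g,\gamma}|h(g)|\,\|\xi_\gamma\|\,\|\zeta_{\Phi(g)\gamma}\|\le\|h^\Phi\|_r\|\xi\|\,\|\zeta\|.
$$
By~\eqref{eq:norm} it follows that $\|h\|_e\le\|f\|_r\le\|h^\Phi\|_r$.

If $N$ is amenable and $h$ has nonnegative coefficients, then $\|h^\Phi\|_r=\|\lambda_{G/N}(h)\|\le\|h\|_r$.
\ep

Let $R$ be the amenable radical of $Q$, that is, its largest amenable normal subgroup. By~\cite{BKKO}, every tracial state on $C^*_r(Q)$ vanishes on $Q\setminus R$. We need the quantitative version proved by Haagerup \cite[Section~4]{H}: if $t\in Q\setminus R$, then $0$ lies in the norm-closed convex hull of $\{\lambda_Q(sts^{-1}):s\in Q\}$.

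\begin{thm}\label{thm:traces}
A tracial state $\tau$ on $C^*(G)$ factors through $C^*_e(G)$ if and only if the following two conditions hold:
\begin{enumerate}
\item $\tau(g)=0$ for all $g\in G$ with $\Phi(g)\notin R$;
\item the restriction of $\tau$ to $C^*(N)$ factors through $C^*_e(N)$.
\end{enumerate}
If $\enorm=\rnorm$ on $\C N$, in particular if $N$ is amenable, then $\tau$ factors through $C^*_e(G)$ if and only if it factors through $C^*_r(G)$.
\end{thm}

\bp
Assume $\tau$ factors through $C^*_e(G)$. Then (2) is clear. Let $\Phi(g)\notin R$ and $\eps>0$. Lifting the conjugating elements in Haagerup's theorem from $Q$ to $G$, we find a convex combination $h$ of conjugates of $g$ with $\|h^\Phi\|_r<\eps$. By Lemma~\ref{lem:herz},
$$
|\tau(g)|=|\tau(h)|\le\|h\|_e<\eps.
$$
This proves (1).

Conversely, assume (1) and (2). Let $\pi_\tau$ be the GNS-representation of $\tau$, and let $\pi$ be a faithful representation of $C^*_e(G)$. Choose a net of almost $R$-invariant unit vectors $\zeta_i\in\ell^2(R)\subset\ell^2(Q)$. The functions $g\mapsto(\lambda_Q(\Phi(g))\zeta_i,\zeta_i)$ converge pointwise to the characteristic function of $G\cap\Phi^{-1}(R)$. By (1), their products with $\tau$ converge to $\tau$. Therefore
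$$
\pi_\tau\prec\pi_\tau\otimes\lambda_{G/N}\cong\Ind^G_N(\pi_\tau|_N).
$$
If $a$ lies in the kernel of $C^*(N)\to C^*_e(N)$, then $\tau(a^*a)=0$ by (2). Since $\tau$ is a trace, this implies $\pi_\tau(a)=0$. Hence $\pi_\tau|_N\prec\pi|_N$, and so
\begin{equation}\label{eq:trace}
\pi_\tau\prec\Ind^G_N(\pi|_N).
\end{equation}
By Proposition~\ref{prop:induced}, $\pi_\tau$ factors through $C^*_e(G)$.

For the last statement, note that~\eqref{eq:trace} holds for every tracial state of $C^*_e(G)$, by what we have proved. If $\enorm=\rnorm$ on $\C N$, its right hand side is weakly contained in $\lambda_G$. The opposite implication holds because $\enorm\ge\rnorm$.
\ep

Now let $\G$ be second countable. By \cite[Theorem~1.3]{N}, see also \cite[Section~3]{CN}, a KMS state on $C^*(\G)$ for the dynamics defined by a continuous real-valued cocycle has the form
\begin{equation}\label{eq:state}
\varphi(f)=\int_{\Gu}\varphi_x(\eta_x(f))\,d\mu(x),\qquad f\in C_c(\G).
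\end{equation}
Here $\mu$ is a probability measure and $\{\varphi_x\}_x$ is a $\mu$-measurable field of tracial states on the algebras $C^*(\Gxx)$. By \cite[Proposition~3.1]{CN}, such a state factors through $C^*_r(\G)$ if and only if $\varphi_x$ factors through $C^*_e(\Gxx)$ for $\mu$-almost all $x$. Theorem~\ref{thm:traces} therefore gives the following.

\begin{cor}\label{cor:KMS}
Let $\G$ be a second countable groupoid with a grading $\Phi$ by any discrete group. Assume that $\ker(\Phi|_{\Gxx})$ is amenable for all $x$. Then a KMS state \eqref{eq:state} factors through $C^*_r(\G)$ if and only if $\varphi_x$ factors through $C^*_r(\Gxx)$ for $\mu$-almost all $x$.
\end{cor}

We finish with a case in which the norms themselves agree without exactness. A group $Q$ has the \emph{rapid decay property}~\cite{J} if there are a length function $\ell$ on $Q$ and a polynomial $P$ such that $\|a\|_r\le P(k)\|a\|_2$ for all $k\ge0$ and all $a\in\C Q$ supported in $\{\ell\le k\}$. This property passes to subgroups.

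\begin{prop}\label{prop:RD}
Assume that $Q$ has the rapid decay property, and that the intersection $Z$ of $N$ with the centre of $G$ has finite index in $N$. Then $\enorm=\rnorm$ on $\C G$.
\end{prop}

\bp
Put $m:=[N:Z]$, and fix a set $T$ of representatives of $G/Z$. Let $h\in\C G$ be supported in $\{\ell\circ\Phi\le k\}$. In an irreducible representation $\pi$ of $C^*_e(G)$, the group $Z$ acts by a character $\chi$. Then $\pi(h)=\pi(h_\chi)$, where
$$
h_\chi:=\sum_{t\in T}\Big(\sum_{z\in Z}h(tz)\chi(z)\Big)t.
$$
The number $\|h_\chi\|_2$ is the norm of the image of the canonical cyclic vector under $(\Ind^G_Z\chi)(h)$. As $Z$ is amenable, it is at most $\|h\|_r$. Since $\Phi$ is $m$-to-one on $T$, Lemma~\ref{lem:herz} gives
$$
\|\pi(h)\|\le\|h_\chi^\Phi\|_r\le P(k)\|h_\chi^\Phi\|_2\le\sqrt m\,P(k)\|h\|_r.
$$
Hence $\|h\|_e\le\sqrt m\,P(k)\|h\|_r$. Applying this to $(h^*h)^j$, we get $\|h\|_e^{2j}\le\sqrt m\,P(2jk)\|h\|_r^{2j}$. It remains to take roots and let $j\to\infty$.
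\ep

\begin{remark}
In a recent preprint, Alekseev and Finn-Sell \cite[Appendix~B]{AFS} construct groups with the rapid decay property whose Cayley graphs contain isometrically embedded expanders. Such a group $\Gamma$ is not exact. Yet, by Proposition~\ref{prop:RD}, we have $\enorm=\rnorm$ for every $\Gamma$-graded groupoid in which $N$ is finite or central in $G$. So condition (4) of Theorem~\ref{thm:main} would no longer imply exactness if it were restricted to such kernels, and in Corollary~\ref{cor:injective} one cannot always take $L=\Gamma$. We do not know whether abelian kernels are enough to detect exactness.\hfill$\diamondsuit$
\end{remark}

\end{document}
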